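\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{{\rm d}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{The limits of universality in the anomalous diffusion of weakly damped particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a weakly damped particle which starts from rest in a Gaussian random potential with a finite correlation time, in $d\ge2$ dimensions. The correlations of the force decay with distance as $r^{-\alpha}$. The laws $\av{p^2}\sim C_pt^{2/5}$ and $\av{x^2}\sim C_xt^2$, which have been regarded as universal, hold for $\alpha>3$ and fail for every $\alpha\le3$. For $\alpha<3$ the momentum variance grows as $t^{2/(2+\alpha)}$ and the displacement is faster than ballistic, with a second transition at $\alpha=1$. We prove these results from Newton's equation, for a potential of any strength. We obtain all the prefactors, the logarithmic factors at both transitions, and the distribution of the momentum uniformly in time.
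\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The momentum of a particle driven by a fluctuating force performs a random walk. If the force varies in space as well as in time, a fast particle averages over its fluctuations. The steps of the walk then shrink as the particle speeds up, and the diffusion is anomalous. The resulting exponents are often insensitive to the details of the force. In this paper we determine how far this insensitivity extends when the force derives from a potential, and what happens beyond that point.

Sturrock \cite{Stu66} described the problem by a Fokker-Planck equation with a momentum-dependent diffusion coefficient. For a short-ranged potential without damping, the laws $\av{p^2}\sim t^{2/5}$ and $\av{x^2}\sim t^2$ in $d\ge2$ were found by Rosenbluth \cite{Ros92}, correcting \cite{Gol91}, and are supported by the collision analysis of \cite{Agu10}. Damping was included in one dimension in \cite{Arv06,Bez06}, and \cite{Bez06} solves the one-dimensional Fokker-Planck equation for a general power-law diffusion coefficient. Bezuglyy, Wilkinson and Mehlig \cite{BWM12} then obtained the momentum distribution and both prefactors for this generalised Ornstein-Uhlenbeck process in two and three dimensions. Krivolapov and Fishman \cite{Kri12} found further universality classes in one dimension, but only one in higher dimensions. All of these analyses start from a Markovian approximation.

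The closest rigorous results concern short-ranged forces. Momentum diffusion in a static field was derived in the limit of weak coupling in \cite{Kes80,Dur87,Kom06}. Dolgopyat and Koralov \cite{Dol09} found the long-time behaviour for a static non-potential force, with $d\ge4$ and a large initial speed. Soret and De Bi\`evre \cite{Sor15} proved the exponent $2/5$ for a Markov chain model of the collisions, with $d>5$ and a large initial speed. The restrictions on $d$ in the last two works ensure that the particle is unlikely ever to become slow.

Here we let the correlations of the force decay as $r^{-\alpha}$, with any $\alpha>0$. We work directly with the equations of motion, for a particle starting from rest in any dimension $d\ge2$. If $\gamma$ is the damping rate, the growth laws for $1\ll t\ll1/\gamma$ are as follows.
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\hline
 & $\av{|p|^2}$ & $\av{|x|^2}$\\
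\hline
$\alpha>3$ & $t^{2/5}$ & $t^2$\\
$\alpha=3$ & $(t\ln t)^{2/5}$ & $t^2\ln t$\\
$1<\alpha<3$ & $t^{2/(2+\alpha)}$ & $t^{(7+\alpha)/(2+\alpha)}$\\
$\alpha=1$ & $t^{2/3}$ & $t^{8/3}/\ln t$\\
$0<\alpha<1$ & $t^{2/(2+\alpha)}$ & $t^{(6+2\alpha)/(2+\alpha)}$\\
\hline
\end{tabular}
\end{center}
Theorems \ref{th:p} and \ref{th:x} give the prefactors and the effect of the damping. The first row is the universality class of \cite{BWM12}, whose formulae we confirm apart from one numerical factor in three dimensions. To our knowledge the other rows are new. They include familiar fields: the Coulomb force of short-range correlated charge fluctuations has $\alpha=1$ in three dimensions, and $\alpha=2$ within a charged plane.

The two transitions have a simple origin. For $\alpha<3$ the change of speed is dominated by wavelengths comparable to the distance travelled in one correlation time. For $\alpha<1$ the same wavelengths also dominate the change of direction.

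Our proofs use Gaussian integration by parts \cite{Fur63,Nov65}, Lyapunov functions of the kind introduced by Lamperti \cite{Lam60}, and a corrector for the position \cite{PSV77}. The main additional difficulty is that in low dimensions the limiting diffusion returns to zero speed, where no expansion is available. Section \ref{sec:4} shows that the time spent at low speeds is negligible.

\section{Generalised Ornstein-Uhlenbeck model with long-range correlations}
\label{sec:2}

We use units in which the mass and the correlation time equal one. The equations of motion in $\mathbb R^d$, $d\ge2$, are
\begin{equation}
\label{eq:motion}
\dot x=p,\qquad \dot p=-\gamma p+F(x,t),\qquad x(0)=p(0)=0,
\end{equation}
with $0\le\gamma\le1/3$. The force $F=-\nabla\Phi$ is a centred Gaussian field with
\begin{equation}
\av{F_i(x,t)F_j(y,s)}=R_{ij}(x-y)\,\kappa(t-s),\qquad
R(x)=-\nabla\nabla c(|x|)=\int\frac{k\otimes k}{|k|^2}\cos(k\cdot x)\,S(\dd k).
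\end{equation}
We make three assumptions.
\begin{itemize}
\item[(A1)] The covariance $\kappa$ is smooth and non-negative, $\kappa(0)=1$, and $\kappa(t)=0$ for $|t|\ge1$.
\item[(A2)] The function $c(|x|)$ is smooth, with $|\nabla^jc|\le C_j(1+|x|)^{2-\alpha-j}$ for $j\ge1$. If $\alpha\ge3$, this bound also holds for $j=0$, and $\Phi$ is a stationary Gaussian field with covariance $c\,\kappa$. If $\alpha\le3$, then $-c'(r)\sim Ar^{1-\alpha}$ as $r\to\infty$, with $A>0$.
\item[(A3)] The isotropic spectral measure $S$ gives positive mass to every neighbourhood of $k=0$.
\end{itemize}
An example for every $\alpha>0$ is $c'(r)=-Ar(1+r^2)^{-\alpha/2}$, which comes from a superposition of Gaussian correlation functions. A single Gaussian belongs to the class $\alpha>3$. The amplitude of the force is fixed and need not be small.

The momentum diffusion tensor and the associated operator are
\begin{equation}
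D(p)=\int_0^1R(pu)\kappa(u)\,\dd u,\qquad \mathcal L=\nabla_p\cdot D\,\nabla_p .
\end{equation}
The tensor $D$ is positive definite, by (A3) and because the Fourier transform of $\kappa$ is non-negative, and positive near zero. With $q=|p|$ and $e=p/q$, its eigenvalues parallel and perpendicular to $e$ are
\begin{equation}
\label{eq:D}
D_\parallel(q)=\frac1q\int_0^1c'(qu)\kappa'(u)\,\dd u,\qquad
D_\perp(q)=-\int_0^1\frac{c'(qu)}{qu}\kappa(u)\,\dd u .
\end{equation}
The first formula follows from an integration by parts. We put
\begin{equation}
b=2+\min(\alpha,3).
\end{equation}
Since $\kappa'(u)\sim\kappa''(0)u$ at small $u$, equation (\ref{eq:D}) gives, as $q\to\infty$,
\begin{equation}
\label{eq:Dpar}
D_\parallel\sim\begin{cases}Bq^{2-b},&\alpha\ne3,\\ Bq^{-3}\ln q,&\alpha=3,\end{cases}
\qquad
B=\begin{cases}
|\kappa''(0)|\int_0^\infty c(r)\,\dd r,&\alpha>3,\\
A|\kappa''(0)|,&\alpha=3,\\
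-A\int_0^1u^{1-\alpha}\kappa'(u)\,\dd u,&\alpha<3,
\end{cases}
\end{equation}
and
\begin{equation}
\label{eq:Dperp}
D_\perp\sim\begin{cases}
B_\perp q^{-1},&\alpha>1,\\
Aq^{-1}\ln q,&\alpha=1,\\
Bq^{-\alpha}/(1-\alpha),&\alpha<1,
\end{cases}
\qquad B_\perp=-\int_0^\infty\frac{c'(r)}{r}\,\dd r .
\end{equation}
These constants are positive. For $B$ with $\alpha<3$, integrate by parts and use $0\le\kappa\le1$. The integrals $\int c\,\dd r$ and $B_\perp$ are positive multiples of $\int|k|^{-3}S(\dd k)$ and $\int|k|^{-1}S(\dd k)$. Differentiating under the integrals and using (A2), we also find for $q\ge1$
\begin{equation}
\label{eq:sym}
|D_\parallel^{(j)}|\le C_jq^{-j}D_\parallel,\qquad |D_\perp^{(j)}|\le C_jq^{-j}D_\perp .
\end{equation}

We shall use an effective time $\theta$ and a momentum scale $V$:
\begin{equation}
\label{eq:V}
\theta(t)=\frac{1-{\rm e}^{-b\gamma t}}{b\gamma},\qquad
V(t)^b=\begin{cases}b^2B\,\theta,&\alpha\ne3,\\ 5B\,\theta\ln(2+\theta),&\alpha=3.\end{cases}
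\end{equation}
When $\gamma=0$ we take $\theta=t$. Below, constants $C$ do not depend on $t$ or $\gamma$, the symbol $\asymp$ means that a ratio lies between two positive constants, and $\|\cdot\|_n=\av{|\cdot|^n}^{1/n}$. In particular $\theta\asymp\min(t,1/\gamma)$.

\section{The diffusion equation and its error terms}
\label{sec:3}

\subsection{The path during one correlation time}

Fix $t\ge1$ and write $p=p(t)$ and $v=1+|p|$. We call a random variable $\xi\ge1$ \emph{tame} if each of its moments is bounded uniformly in $t$ and $\gamma$. The letter $\xi$ may denote different tame variables in different formulae. We write $U\prec U'$ if for every $\varepsilon>0$ there is a tame $\xi$ with $|U|\le\xi v^\varepsilon U'$, uniformly in any auxiliary times.

The response $J(s',s)$ of the position to an impulse at time $s$ satisfies
\begin{equation}
\label{eq:J}
\ddot J=-\gamma\dot J+\nabla F(x(s'),s')\,J,\qquad J(s,s)=0,\qquad \dot J(s,s)=I,
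\end{equation}
where dots are derivatives in $s'$. For $0\le u\le1$ we put $J_u=J(t,t-u)$, $\dot J_u=\dot J(t,t-u)$ and $z=x(t)-x(t-u)$.

\begin{lemma}
\label{lem:path}
There is $\beta>0$ such that the following hold, with $\rho=\min(u,v^{-\beta})+\gamma v$.

(i) For $t-1\le s\le s'\le t$ we have $p(s)\prec v$, $J(s',s)\prec s'-s$ and $\dot J(s',s)\prec1$. The force and its derivatives at $(x(s),s)$ are $\prec1$. If $\alpha\ge3$, so are $\Phi$ and its derivatives.

(ii) Every point $z'$ of the segment from $pu$ to $z$ satisfies $1+vu\prec1+|z'|$.

(iii) We have $z-pu\prec u\rho$, $\;J_u-uI\prec u^2\rho\;$ and $\;\dot J_u-I\prec u\rho$.
\end{lemma}

\pf
Let $Z$ be any of the stationary fields in (i). Its supremum over a unit cube of space-time has Gaussian tails, by Fernique's theorem \cite{Bog98}. Summing over cubes shows that, for every $\varepsilon>0$,
\begin{equation}
\label{eq:Sigma}
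\Sigma=\sup_{y\in\mathbb R^d,\ 0\le s\le1}\big[\,|Z(y,s)|-\varepsilon\ln(1+|y|)\,\big]
\end{equation}
has exponential moments of all orders. Hence (\ref{eq:motion}) has a global solution, with finite moments at finite times.

Put $x=p=0$ at negative times, and let $I_k=[t-k,t-k+1]$ for $k\ge1$. By (A1), the point $x(t-k-1)$ is independent of the field during $I_k$. The analogue $\Sigma_k$ of (\ref{eq:Sigma}), taken over $I_k$ and centred at this point, therefore has the same law as $\Sigma$. Let $P_k=\sup_{I_k}|p(s)|$ and $P_0=|p(t)|$. During $I_k$ the particle is within $P_k+P_{k+1}$ of the centre. Take $Z=F$ and $\varepsilon=1/100$, and integrate (\ref{eq:motion}) backwards using ${\rm e}^\gamma\le2$. This gives
\begin{equation}
\label{eq:rec}
P_k\le2P_{k-1}+2\Sigma_k+(P_k+P_{k+1})/50 .
\end{equation}
Only finitely many $P_k$ are non-zero. Multiplying by $8^{-k}$ and summing yields $\sum_{k\ge1}8^{-k}P_k\le P_0+4\sum_{k\ge1}8^{-k}\Sigma_k$. Thus $P_1+P_2\le C(v+\xi)$.

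During $I_1$, both the path and its tangent line $x(t)-pu$ lie in a ball of radius $C(v+\xi)$ about $x(t-2)$. Let $\bar Z$ be the supremum of $|Z|$ over this ball and $I_1$. Since $\varepsilon$ in (\ref{eq:Sigma}) is arbitrary, $\exp(C\bar Z)\prec1$ for every $C$. Together with Gronwall's inequality for (\ref{eq:J}), this proves (i).

Put $\Delta(u)=z-pu$, so that $\Delta'(u)=p(t-u)-p$. Since ${\rm e}^\gamma-1\le1/2$, we have $|\Delta'|\le|p|/2+2\bar F$. Hence $|z'|\ge|p|u/2-2\bar F$, which proves (ii).

For (iii) we need a bound which holds on all straight lines at once. For $Z=F$ or $\nabla F$, and $y,w\in\mathbb R^d$, let
\[
\mathcal I(y,w,u)=\int_0^uZ\big(x(t-2)+y-wu',\,t-u'\big)\,\dd u' .
\]
This field is Gaussian, because $x(t-2)$ is independent of the force during $I_1$. By (A2) its variance is at most $C(1+|w|)^{-4\beta}$, where $4\beta=\min(\alpha,1/2)$. Its first derivatives have bounded variance. On a unit cube in the variables $(y,w,u)$, the Gagliardo-Nirenberg inequality gives $\sup|\mathcal I|^2\le C\|\mathcal I\|_{L^n}\|\mathcal I\|_{W^{1,n}}$ for $n\ge4d+2$. The $n$th moment of the supremum is thus at most $C_n(1+|w|)^{-n\beta}$. Summing over cubes with $n\varepsilon>2d$, we obtain
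\[
|\mathcal I(y,w,u)|\le\xi\,(1+|y|+|w|)^\varepsilon(1+|w|)^{-\beta}\quad\text{for all }y,w,u .
\]
In particular, the integrals of $F$ and $\nabla F$ along the tangent line are $\prec\min(u,v^{-\beta})$.

Now $\Delta''=\gamma(p+\Delta')-F(x(t)-pu-\Delta,t-u)$, with $\Delta(0)=\Delta'(0)=0$. Comparison with the force on the tangent line and Gronwall's inequality give $\Delta'\prec\rho$, so $\Delta\prec u\rho$. It follows that $Q(s')=\int_{t-u}^{s'}\nabla F(x(s),s)\,\dd s$ is $\prec\rho$ for $t-u\le s'\le t$. Integrating (\ref{eq:J}) by parts from $s=t-u$, we find
\[
\dot J-I=-\gamma J+QJ-\int_{t-u}^{s'}Q\dot J\ \prec\ u\rho .
\]
One more integration completes the proof.
\done

\subsection{Averaging over the force}

Let $Z(y)$ be $F_i(y,t)$, or $\partial_t\Phi(y,t)$ if $\alpha\ge3$. Let $h_y$ be the covariance of the whole field with $Z(y)$, and let $\delta_y$ be the derivative with respect to the field in the direction $h_y$. The field is the sum of $h_yZ(y)/\av{Z(y)^2}$ and an independent remainder. Integration by parts in $Z(y)$ therefore gives the Furutsu-Novikov formula $\av{UZ(y)}=\av{\delta_yU}$.

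We apply this to $U\varphi(y-x(t))$, where $\varphi$ is a mollifier. We then integrate over $y$, integrate by parts in $y$, and let $\varphi$ tend to a delta function. The result is the exact identity
\begin{equation}
\label{eq:FN}
\av{U\,Z(x(t))}=\big\langle\big[\,\delta_yU+U\,\nabla_y\cdot\delta_yx(t)\,\big]_{y=x(t)}\big\rangle .
\end{equation}
Throughout, $\Psi$ is a bounded random variable determined by the field up to time $t-1$. Since $h_y$ vanishes up to that time, $\delta_y\Psi=0$. Test functions are smooth, with polynomially bounded derivatives. We take $U$ to be $\Psi$ times a test function of $x(t)$, $p(t)$ and, if $\alpha\ge3$, $\Phi(x(t),t)$. Lemma \ref{lem:path}(i) then supplies the integrable bounds which justify these steps.

\begin{lemma}
\label{lem:gen}
For every test function $G(x,p,t)$,
\begin{equation}
\Big\langle\Psi\frac{\dd G}{\dd t}\Big\rangle=\big\langle\Psi\,(\partial_tG+p\cdot\nabla_xG-\gamma p\cdot\nabla_pG+\mathcal LG+\mathcal E)\big\rangle ,
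\end{equation}
where
\begin{equation}
\mathcal E\prec\eta\,\big(|\nabla_p^2G|+v^{-1}|\nabla_pG|\big)+|\nabla_x\nabla_pG|,\qquad
\eta=\gamma v+\begin{cases}v^{-\alpha-\epsilon_0},&\alpha<3,\\ v^{-3},&\alpha\ge3.\end{cases}
\end{equation}
The constant $\epsilon_0\in(0,1)$ and the tame variables do not depend on $G$ or $\Psi$.
\end{lemma}

\pf
We apply (\ref{eq:FN}) to the term $F\cdot\nabla_pG$. For $Z=F_i$, the force on the particle at time $t-u$ is perturbed by $R_{ji}(y-x(t-u))\kappa(u)$. With summation over repeated indices, $F\cdot\nabla_pG$ may therefore be replaced in the average by
\[
\int_0^1\Big[(\dot J_uR(z))_{ki}\,\partial_{p_k}\partial_{p_i}G+(J_u)_{kj}\,\partial_kR_{ji}(z)\,\partial_{p_i}G+(J_uR(z))_{ki}\,\partial_{x_k}\partial_{p_i}G\Big]\kappa(u)\,\dd u .
\]
The last term is $\prec|\nabla_x\nabla_pG|$. The first two become $\mathcal LG$ when $(\dot J_u,J_u,z)$ is replaced by $(I,uI,pu)$. By (A2) and Lemma \ref{lem:path},
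\[
\dot J_uR(z)-R(pu)\prec u\rho(1+vu)^{-\alpha},\qquad
J_u\nabla R(z)-u\nabla R(pu)\prec v^{-1}u\rho(1+vu)^{-\alpha}.
\]
It remains to check that $\int_0^1u\rho(1+vu)^{-\alpha}\dd u\prec\eta$. For $\alpha\ge3$ we use $\min(u,v^{-\beta})\le u$. For $\alpha<3$ we use $\min(u,v^{-\beta})\le u^{1-\tau}v^{-\beta\tau}$ with $0<\tau<\min(1,3-\alpha)$.
\done

\subsection{The energy}

For $\alpha\ge3$, Lemma \ref{lem:gen} is too crude to describe the speed, and we must include the potential energy. We put
\begin{equation}
H=\begin{cases}|p|^2/2,&\alpha<3,\\ |p|^2/2+\Phi(x,t),&\alpha\ge3,\end{cases}\qquad Y=g(H).
\end{equation}
Here $g\ge1$ is smooth and non-decreasing, is constant on the negative axis, and satisfies $g'(E)=1/D_\parallel(\sqrt{2E})$ for $E\ge1$. By (\ref{eq:Dpar}) and (\ref{eq:sym}), $g$ varies regularly with index $b/2$, and
\begin{equation}
\label{eq:g}
2Eg'(E)\sim b\,g(E),\qquad g(V^2/2)\sim b\theta,\qquad |g^{(j)}(E)|\le C_j(1+|E|)^{b/2-j}.
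\end{equation}
Since $H-|p|^2/2\prec1$, we have $Y\prec v^b$ and $v^b\prec Y$.

\begin{lemma}
\label{lem:Y}
There are $\epsilon_1>0$, a tame $\xi$, and a bounded function $\omega$ decreasing to zero, such that for every test function $\phi$
\begin{equation}
\label{eq:Y}
\Big\langle\Psi\frac{\dd\phi(Y)}{\dd t}\Big\rangle=\big\langle\Psi\,[(d-b\gamma Y)\phi'+bY\phi''+\mathcal E]\big\rangle,\qquad
|\mathcal E|\le\big(\omega(Y)+\xi Y^{-\epsilon_1}\big)(1+\gamma Y)\big(|\phi'|+Y|\phi''|\big).
\end{equation}
\end{lemma}

\pf
Let $E=|p|^2/2$. If $E\le1$ all the coefficients below are $\prec1$ and can be absorbed in $\mathcal E$. If $E\ge1$, the definition of $g$ gives
\begin{equation}
\label{eq:gid}
g''(E)|p|^2D_\parallel+g'(E)\nabla\cdot(D_\parallel p)=\nabla\cdot p=d,\qquad g'(E)^2|p|^2D_\parallel=2Eg'(E).
\end{equation}
For $\alpha<3$ we apply Lemma \ref{lem:gen}. By (\ref{eq:gid}) the main term is $(d-2\gamma Hg')\phi'+2Hg'\phi''$. The error is $\prec v^\alpha\eta\,(|\phi'|+Y|\phi''|)$, and $v^\alpha\eta\le Cv^{-\epsilon_0}(1+\gamma Y)$. Replacing $2Hg'$ by $bY$ produces the term containing $\omega$.

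For $\alpha\ge3$ we have $\dot H=\partial_t\Phi-\gamma|p|^2$. We use (\ref{eq:FN}) with $Z=\partial_t\Phi$, which replaces $\dd\phi/\dd t$ in the average by
\begin{equation}
\label{eq:Hgen}
(\phi''g'^2+\phi'g'')\,\delta_yH+\phi'g'\,\big(\nabla_y\cdot\delta_yx-\gamma|p|^2\big),
\end{equation}
with the derivatives of $g$ evaluated at $H$. The perturbation of the potential is $c(|y-x'|)\kappa'(t-s)$ at the point $(x',s)$. Since $|\kappa'(u)|\le Cu$, Lemma \ref{lem:path} shows that for $t-1\le s\le t$ and $y=x(t)$
\[
|\delta_yx(s)|+|\delta_yp(s)|\prec\int_0^1u(1+vu)^{-2}\dd u\prec v^{-2}.
\]
The energy $H(t-1)$ is unperturbed. Varying $H(t)-H(t-1)=\int\dot H\,\dd s$, we get
\[
\delta_yH=-\int_0^1c(|z|)\kappa''(u)\,\dd u+\int_{t-1}^t\big(\nabla\partial_t\Phi\cdot\delta_yx(s)-2\gamma\,p(s)\cdot\delta_yp(s)\big)\dd s .
\]
With $z$ replaced by $pu$, the first term equals $|p|^2D_\parallel$, by (\ref{eq:D}). The error in this replacement is $\prec\int_0^1u\rho(1+vu)^{-2}\dd u$. Therefore
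\begin{equation}
\label{eq:dH}
\delta_yH-|p|^2D_\parallel\prec v^{-2}+\gamma v^{-1}.
\end{equation}
Similarly, $\nabla_y\cdot\delta_yx=-\int_0^1{\rm tr}[J_uR(z)]\kappa'(u)\,\dd u$, while (\ref{eq:D}) gives $\nabla\cdot(D_\parallel p)=-\int_0^1u\,{\rm tr}R(pu)\,\kappa'(u)\,\dd u$. Hence
\begin{equation}
\label{eq:dx}
\nabla_y\cdot\delta_yx-\nabla\cdot(D_\parallel p)\prec\int_0^1u^3\rho(1+vu)^{-3}\dd u\le v^{-3}(v^{-\beta}+\gamma v).
\end{equation}
Finally, (\ref{eq:g}) gives $g^{(j)}(H)-g^{(j)}(E)\prec v^{3-2j}$. We insert these estimates into (\ref{eq:Hgen}) and use (\ref{eq:gid}). The coefficient of $\phi'$ differs from $d-2\gamma Hg'(H)$ by $\prec v^{-\beta}+\gamma v^3$. The coefficient of $\phi''$ differs from $2Hg'(H)$ by $\prec Y(v^{-1}+\gamma)$. Replacing $2Hg'(H)$ by $bY$ as before gives (\ref{eq:Y}).
\done

A first consequence is a bound on moments. Let $t_1\ge1$, let $\Psi$ be the indicator of an event determined by time $t_1-1$, and put $m=\av{\Psi Y^n}$. For $t\ge t_1$, equation (\ref{eq:Y}) and the inequalities of H\"older and Young give $\dot m\le Cm^{1-1/n}-\frac12nb\gamma m+C\gamma$. Thus
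\begin{equation}
\label{eq:upper}
\|\Psi Y(t)\|_n\le\|\Psi Y(t_1)\|_n+C_n\big[1+\min(t-t_1,1/\gamma)\big].
\end{equation}
In particular, for $t\ge1$,
\begin{equation}
\label{eq:upper2}
\|Y(t)\|_n\le C_n\theta(t),\qquad \|v(t)\|_n\le C_nV(t),
\end{equation}
where the second bound follows from the first by the regular variation of $g$.

\section{Escape from low momenta}
\label{sec:4}

The error in (\ref{eq:Y}) is small only when $Y$ is large. We now show that this is the case for most of the time.

\begin{lemma}
\label{lem:escape}
For every $K\ge1$ and $\delta>0$ there are $N$ and $\gamma_1>0$ such that
\begin{equation}
\frac1N\int_t^{t+N}\Prob\big(Y(s)\le K\big)\,\dd s\le2\delta\qquad\text{for all }t\ge1,\ \gamma\le\gamma_1 .
\end{equation}
\end{lemma}

\pf
Call a time $t_0\ge1$ \emph{slow} if the event $\Omega_0=\{Y(t_0)\le K\}$ has probability at least $\delta$. Define
\[
\Omega_N=\Omega_0\cap\{Y(t_0+j)>K\text{ for all integers }n_0\le j\le N\}.
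\]
We shall find $n_0$, $c_0>0$ and $\nu_0<1$ such that, for every integer $N>n_0$ and every slow $t_0$,
\begin{equation}
\label{eq:claim}
\Prob(\Omega_N)\ge c_0N^{-\nu_0},
\end{equation}
provided that $\gamma$ is below a threshold which depends on $N$ but not on $t_0$.

This suffices. As $t_0$ runs through $s,s+1,\dots,s+N-1$, any realisation belongs to at most $n_0$ of the events $\Omega_N$. So at most $n_0N^{\nu_0}/c_0$ of these times are slow, which is less than $\delta N$ for large $N$. Integrating over $s\in[t,t+1]$ gives the lemma.

To prove (\ref{eq:claim}) we give the particle a kick, follow its excursion, and then remove the kick. Constants may depend on $K$ and $\delta$. Any dependence on $N$ or on the strength $M$ of the kick is shown by subscripts.

\smallskip
{\it Step 1: the kick.} Let $M$ be large and $\gamma\le1/M$. Let $\bar x$ be the point of $\mathbb Z^d$ nearest to $x(t_0)$. We add to $F$ the force
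\[
F_*(x,s)=\frac{M\,d\,\kappa(s-t_0-2)}{S(|k|<M^{-2})}\int_{|k|<M^{-2}}\frac{k\,k_1}{|k|^2}\cos\big(k\cdot(x-\bar x)\big)\,S(\dd k),
\]
which is well defined by (A3). It acts only during $[t_0+1,t_0+3]$. It satisfies $|F_*|\le dM$ and $|\nabla F_*|\le d/M$, and by isotropy $F_*(\bar x,s)=M\kappa(s-t_0-2)e_1$. We mark the kicked trajectory by a tilde, and put $n_0=\lceil\ln M\rceil+5$ and $t_1=t_0+n_0$.

For this trajectory the only change in (\ref{eq:rec}) is that $dM$ is added to $\Sigma_k$ when $I_k$ meets $[t_0+1,t_0+3]$. This adds at most $CM8^{-(t-t_0)}$ to the bound on $P_1+P_2$. For $t\ge t_1$ the addition is bounded and the kick is over. Hence Lemmas \ref{lem:path}--\ref{lem:Y} and (\ref{eq:upper}) hold for $t\ge t_1$, with constants independent of $M$.

For $t_0\le s\le t_1$ the same bound gives $|F(\tilde x(s),s)|\le\xi(s)(M+|\tilde p(s)|)^{1/2}$, with $\xi(s)$ tame. On $\Omega_0$ we have $|p(t_0)|\le\xi K$. Integrating the resulting differential inequality for $(M+|\tilde p|)^{1/2}$, we find
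\begin{equation}
\label{eq:kick}
\Big\|1_{\Omega_0}\sup_{t_0\le s\le t_1}|\tilde p(s)|\Big\|_n\le C_nM .
\end{equation}
On $\Omega_0$, the impulse of $F$ during $[t_0,t_1]$ therefore has mean size $O(M^{1/2}\ln M)$. The effects of the damping and of the non-uniformity of $F_*$ have mean size $O(\ln M)$. So $\tilde p(t_1)$ differs from $Me_1\int\kappa$ by $o(M)$ in mean on $\Omega_0$. Since $v^2\le\xi Y$, for large $M$ we conclude that
\begin{equation}
\label{eq:launch}
\Prob\big(\Omega_0\cap\{\tilde Y(t_1)\ge2M\}\big)\ge\delta/2 .
\end{equation}

\smallskip
{\it Step 2: the excursion.} Let $\Theta(r)$ be smooth and non-decreasing, zero for $r\le1$, positive for $r>1$, and equal to one for $r\ge2$. Define $\phi$ by $\phi(0)=0$ and $\phi'=r^{-1/b}\Theta$. Then
\[
\Lambda:=d\phi'+br\phi''=(d-1)\phi'+br^{1-1/b}\Theta'
\]
is bounded and non-negative. For some $C_0\ge1$ we have
\begin{equation}
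\label{eq:phi}
\phi'+r|\phi''|\le2\Lambda,\qquad r\phi'\le C_0\phi+2\Lambda,\qquad \phi\le Cr^{1-1/b}.
\end{equation}
Fix $0<\sigma\le1/4$ with $C_0\sigma<1/b$. We introduce the moving barrier $\ell(t)=(M^{1/\sigma}+t-t_1)^\sigma$, which satisfies $\ell\ge M$ and $\dot\ell\le1/4$ for $t\ge t_1$. Let $\Psi(t)$ be the indicator of the event that $\Omega_0$ occurs and that $\tilde Y(t_0+j)>K$ for all integers $j$ with $n_0\le j\le t-t_0-1$. It is determined by time $t-1$. We follow
\[
f(t)=\av{\Psi(t)\,\phi(\tilde Y(t)/\ell(t))},\qquad t_1\le t\le t_0+N+1 .
\]

The function $\Lambda(\tilde Y/\ell)$ vanishes unless $\tilde Y\ge\ell$. In that case $\omega(\tilde Y)\le1/8$ for large $M$, and $\xi\tilde Y^{-\epsilon_1}\le1/8$ unless $\xi>\ell^{\epsilon_1}/8$. Between the jumps of $\Psi$, equations (\ref{eq:Y}) and (\ref{eq:phi}) therefore give
\[
\dot f\ge\Big\langle\Psi\Big[\frac{\Lambda}{2\ell}-\frac{\dot\ell}{\ell}(C_0\phi+2\Lambda)-C\xi\,1_{\{\xi>\ell^{\epsilon_1}/8\}}-C\gamma\xi\tilde Y\Big]\Big\rangle
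\ge-C_0\frac{\dot\ell}{\ell}f-C_n\ell^{-n}-C_{M,N}\gamma
\]
for every $n$. The last term was bounded using (\ref{eq:upper}) and (\ref{eq:kick}).

At a jump of $\Psi$ we lose only realisations with $\tilde Y(t-1)\le K$. Lemma \ref{lem:path}(i) gives $v(t)\le v(t-1)+\xi v(t)^{1/2}$, so $\tilde Y(t)\le\xi\tilde Y(t-1)^2$. Since $\phi(r)\le Cr^n$ for all $n\ge1$, the loss is at most $C_n\ell^{-n}$.

We take $n=C_0+2/\sigma$, so that the integral and the sum of $\ell^{C_0-n}$ are bounded independently of $M$ and $N$. By (\ref{eq:launch}),
\[
\ell(t)^{C_0}f(t)\ge M^{C_0}\phi(2)\,\delta/2-C-C_{M,N}\gamma .
\]
We now fix $M$, independently of $N$, so that the right-hand side is at least one for small $\gamma$.

At $t=t_0+N+1$, $\Psi$ is the indicator of $\tilde\Omega_N$, the event $\Omega_N$ for the kicked trajectory. H\"older's inequality, (\ref{eq:upper}), (\ref{eq:kick}) and (\ref{eq:phi}) give, for every $n$,
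\begin{equation}
\label{eq:tildeO}
N^{-C_0\sigma}\le C_Mf\le C_{M,n}\,\Prob(\tilde\Omega_N)^{1-1/n}N^{1-1/b}.
\end{equation}

\smallskip
{\it Step 3: removing the kick.} For each value of $\bar x$, the force $F_*$ is the covariance of $F$ with a Gaussian variable $W_{\bar x}$. This variable is a multiple of the part of $F_1(\bar x,t_0+2)$ carried by wavenumbers $|k|<M^{-2}$, and its variance depends only on $M$. The kick does not alter $\bar x$, and the field at time $t_0+2$ is independent of $\bar x$. We apply the Cameron-Martin formula \cite{Bog98} for each value of $\bar x$, sum, and use H\"older's inequality:
\[
\Prob(\tilde\Omega_N)=\big\langle1_{\Omega_N}\exp\big(W_{\bar x}-\tfrac12\av{W_0^2}\big)\big\rangle\le C_{M,n}\,\Prob(\Omega_N)^{1-1/n}.
\]
With (\ref{eq:tildeO}) this proves (\ref{eq:claim}) for $\nu_0=(1-1/b+C_0\sigma)(1-1/n)^{-2}$, which is less than one when $n$ is large.
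\done

\section{Distribution and moments of the momentum}
\label{sec:5}

We can now find the distribution of the momentum. No relation between $t$ and $\gamma$ is required.

\begin{theorem}
\label{th:p}
Assume (A1)--(A3), with $d\ge2$ and $\alpha>0$. Let $t\to\infty$ and $\gamma\to0$ in any manner, with $\gamma=0$ allowed. Then $p(t)/V(t)$ converges in distribution to the law on $\mathbb R^d$ with density proportional to $\exp(-|\cdot|^b)$. For every $l>0$,
\begin{equation}
\label{eq:pl}
\av{|p(t)|^l}\sim\frac{\Gamma[(d+l)/b]}{\Gamma(d/b)}\,V(t)^l .
\end{equation}
\end{theorem}

\pf
The limit in question is the limit $\theta\to\infty$. For integers $n\ge1$ and $t\ge1$, Lemma \ref{lem:Y} shows that $m_n=\av{Y^n}$ satisfies
\begin{equation}
\label{eq:mn}
\dot m_n=n[d+(n-1)b]\,m_{n-1}-nb\gamma\,m_n+r_n .
\end{equation}
By H\"older's inequality, (\ref{eq:upper2}) and $\gamma\theta\le1$,
\[
|r_n|\le C\theta^{n-1}\varpi,\qquad \varpi=\|\omega(Y)+Y^{-\epsilon_1}\|_2\le\omega(K)+K^{-\epsilon_1}+C\,\Prob(Y\le K)^{1/2}.
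\]
By Lemma \ref{lem:escape}, the averages of $\varpi$ over all windows of a suitable fixed length are as small as we please, once $\gamma$ is small. Since $\int_0^t{\rm e}^{-b\gamma(t-s)}\dd s=\theta(t)$, splitting the range of integration into such windows gives
\[
\int_1^t{\rm e}^{-b\gamma(t-s)}|r_n(s)|\,\dd s=o(\theta^n).
\]
Because $\dot\theta=1-b\gamma\theta$, the functions $\bar m_n=(b\theta)^n\Gamma(n+d/b)/\Gamma(d/b)$ solve (\ref{eq:mn}) with $r_n=0$. Hence
\[
|m_n-\bar m_n|(t)\le C+\int_1^t{\rm e}^{-b\gamma(t-s)}\big(C|m_{n-1}-\bar m_{n-1}|+|r_n|\big)\,\dd s .
\]
Starting from $m_0=\bar m_0=1$, induction gives $m_n-\bar m_n=o(\theta^n)$.

A gamma distribution is determined by its moments. So $Y/(b\theta)$ converges to the gamma distribution with shape parameter $d/b$. By (\ref{eq:g}) and $H-|p|^2/2\prec1$, the same holds for $(|p|/V)^b$. The law of $p(t)$ is exactly isotropic, and (\ref{eq:upper2}) gives the convergence of all moments.
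\done

For $\alpha\ne3$ the limiting density of the momentum is proportional to
\begin{equation}
\exp\left[-\frac{\gamma|p|^b}{bB\,(1-{\rm e}^{-b\gamma t})}\right].
\end{equation}
It has the same form as the closed-form Fokker-Planck solutions of \cite{Bez06,BWM12}. For $\alpha>3$ it is exactly the density in \cite{BWM12}, where $B$ is called $D_3p_0^3$. The integral which defines $B$ in that regime diverges when $\alpha\le3$, and this is why the single class found in \cite{Kri12} is not exhaustive. For $\alpha<3$, the variance grows as $t^{2/(2+\alpha)}$ when $\gamma t\ll1$ and saturates at a value proportional to $\gamma^{-2/(2+\alpha)}$.

\section{Spatial diffusion}
\label{sec:6}

For $\alpha\ge1$ the direction of the momentum relaxes much faster than its magnitude. For $\alpha<1$ the two relax on the same time scale, and the result takes a different form. To state it, let $\mu$ be the positive root of
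\begin{equation}
\label{eq:mu}
\mu(\mu+d-b)=\frac{d-1}{1-\alpha},
\end{equation}
and define
\begin{equation}
\label{eq:K}
\mathcal K(z)=\frac{\Gamma[(d+\mu+1)/b]^2}{\Gamma(d/b)\,\Gamma[(d+2\mu)/b]}\;z^{\mu/b}\,{}_2F_1\Big(\frac{\mu-1}{b},\frac{\mu-1}{b};\frac{d+2\mu}{b};z\Big),\qquad T(s)={\rm e}^{b\gamma s}\theta(s).
\end{equation}

\begin{theorem}
\label{th:x}
Assume (A1)--(A3), with $d\ge2$, and let $t\to\infty$ with $\gamma t$ bounded. If $\alpha>1$, then
\begin{equation}
\label{eq:x1}
\av{|x(t)|^2}\sim\frac{2\,\Gamma[(d+5)/b]}{(d-1)\,\Gamma(d/b)\,B_\perp}\int_0^tV(s)^5\,\dd s .
\end{equation}
If $\alpha=1$, the same holds with $B_\perp$ replaced by $A\ln V(t)$. If $\alpha<1$, then
\begin{equation}
\label{eq:x2}
\av{|x(t)|^2}\sim2\int_0^t\dd s\int_0^s\dd s'\;V(s)V(s')\,\mathcal K\!\left(\frac{T(s')}{T(s)}\right).
\end{equation}
\end{theorem}

In the proof, $V$ without an argument means $V(t)$. Since $\gamma t$ is bounded, $t\asymp\theta\asymp V^2/D_\parallel(V)$. By (\ref{eq:upper2}), $\|v(s)\|_n\le C_nV$ for all $s\le t$. For each fixed $\delta>0$, Theorem \ref{th:p} applies uniformly to $s\in[\delta t,t]$, and $V(s)\asymp V$ there. We shall use the identity
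\begin{equation}
\label{eq:vec}
\mathcal L\big(h(q)e\big)=\Big[q^{1-d}\big(q^{d-1}D_\parallel h'\big)'-(d-1)\frac{D_\perp h}{q^2}\Big]e .
\end{equation}

\noindent{\it Proof for $\alpha\ge1$.}
The ratio $\lambda(q)=D_\parallel(q)/D_\perp(q)$ tends to zero as $q\to\infty$. The expected scale $X$ of the displacement satisfies
\[
X^2:=\frac{tV^4}{D_\perp(V)},\qquad \frac Xt\asymp V\sqrt{\lambda(V)} .
\]
We remove the effect of the rapidly turning velocity by using a corrected position,
\[
\hat x=x+\chi(p),\qquad \chi(p)=\frac{|p|^2p}{(d-1)D_\perp(|p|)} .
\]
By (\ref{eq:sym}), $|\nabla^j\chi|\le Cv^{3-j}/D_\perp(v)$. In particular $\|\chi\|_2\le C\sqrt{\lambda(V)}\,X=o(X)$. From (\ref{eq:vec}) and (\ref{eq:sym}),
\[
\mathcal L\chi=-p+O\big(v\lambda(v)\big),\qquad
{\rm tr}(\nabla\chi\,D\,\nabla\chi^{\rm T})=\frac{|p|^4}{(d-1)D_\perp}+O\Big(\frac{v^4\lambda(v)}{D_\perp(v)}\Big).
\]
We apply Lemma \ref{lem:gen} with $G=|\hat x|^2$ and use $D_\perp(v)\ge1/(Cv)$. For $1\le s\le t$ this gives
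\begin{equation}
\label{eq:xhat}
\frac{\dd}{\dd s}\av{|\hat x|^2}=\frac{2}{d-1}\Big\langle\frac{|p|^4}{D_\perp}\Big\rangle+\av{\mathcal E_1}+\av{|\hat x|\,\mathcal E_2},
\end{equation}
where
\[
|\mathcal E_1|\le\xi\,\frac{v^4}{D_\perp(v)}\big[\lambda(v)+v^{-\epsilon_0/2}+\gamma v^{5/2}\big],\qquad
|\mathcal E_2|\le\xi\Big[v\lambda(v)+v^{-1/2}+\frac{\gamma v^3}{D_\perp(v)}\Big].
\]

Since $\gamma\le CD_\parallel(V)/V^2\le CV^{-3}$, Theorem \ref{th:p} gives $\int_1^t\|\mathcal E_1\|_1\dd s=o(X^2)$. For $\mathcal E_2$, equations (\ref{eq:Dpar}) and (\ref{eq:Dperp}) show that $v\sqrt{\lambda(v)}$ is bounded below and is at most $C(1+v/V)^2V\sqrt{\lambda(V)}$. Therefore
\[
|\mathcal E_2|\le\xi\,(1+v/V)^C\,\frac Xt\,\Big[\sqrt{\lambda(v)}+v^{-1/2}+\sqrt{\lambda(V)}\Big].
\]
The last bracket is bounded, and it tends to zero in probability for $s\ge\delta t$. Hence $\int_1^t\|\mathcal E_2\|_2\dd s=o(X)$.

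Let $X_*=\sup_{s\le t}\|\hat x(s)\|_2$. Integrating (\ref{eq:xhat}) gives $X_*^2\le CX^2+o(X)X_*$, so $X_*\le CX$. Both error terms thus contribute $o(X^2)$. In the main term, times $s\le\delta t$ contribute $O(\delta X^2)$, and the remaining times are evaluated by (\ref{eq:Dperp}) and Theorem \ref{th:p}. Letting $\delta\to0$ proves (\ref{eq:x1}) and its version for $\alpha=1$.
\done

\noindent{\it Proof for $\alpha<1$.}
We use an eigenfunction expansion, as was done for the one-dimensional Fokker-Planck equation in \cite{Bez06}. Here $V^b\asymp t$ and $\|x(s)\|_n\le C_nsV$.

Put $w=(|p|/V(s))^b$ and $\nu=(d+2\mu)/b-1$. With $L_n^{(\nu)}$ the Laguerre polynomials, let $\psi_n$ be the vector function $w^{\mu/b}L_n^{(\nu)}(w)\,e$, normalised in mean square under the limit law of Theorem \ref{th:p}. The $\psi_n$ are orthonormal, and complete among functions of the form $h(w)e$ \cite{Sze39}. We expand $w^{1/b}e=\sum_na_n\psi_n$. The integral $\int_0^\infty w^{\tau-1}L_n^{(\nu)}(w){\rm e}^{-w}\dd w=\Gamma(\tau)(\nu+1-\tau)_n/n!$, where $(\cdot)_n$ is the rising factorial, gives
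\begin{equation}
\label{eq:an}
a_n^2=\frac{\Gamma[(d+\mu+1)/b]^2}{\Gamma(d/b)}\,\frac{[((\mu-1)/b)_n]^2}{n!\,\Gamma(n+\nu+1)},\qquad \sum_na_n^2z^{n+\mu/b}=\mathcal K(z).
\end{equation}

Let $\mathcal L_0$ be the operator $\mathcal L$ with $D_\parallel$ and $D_\perp$ replaced by their asymptotic power laws. Note that $\dot V(s)/V(s)=1/(b\theta(s))-\gamma$. Using (\ref{eq:vec}) and (\ref{eq:mu}), we find
\[
(\partial_s-\gamma p\cdot\nabla_p+\mathcal L_0)\,w^{\mu/b+j}e=\frac1{\theta(s)}\big[j(j+\nu)w^{-1}-(j+\mu/b)\big]w^{\mu/b+j}e .
\]
By Laguerre's differential equation, $\psi_n$ is an eigenfunction of this operator with eigenvalue $-(n+\mu/b)/\theta(s)$.

Fix $n$ and $\delta$, and let $s\in[\delta t,t]$. Multiply $\psi_n$ by a smooth cutoff which vanishes for $w\le\varepsilon$ and equals one for $w\ge2\varepsilon$, and call the result $\psi_n^\varepsilon$. The asymptotic form of $D_\parallel$ may be differentiated once, because of the bound (\ref{eq:sym}) on its second derivative. Hence, as $t\to\infty$ at fixed $\varepsilon$,
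\[
\Big|\Big(\partial_s-\gamma p\cdot\nabla_p+\mathcal L+\frac{n+\mu/b}{\theta(s)}\Big)\psi_n^\varepsilon\Big|\le\frac Ct\,\varepsilon^{\mu/b-1}1_{\{w\le2\varepsilon\}}+o(1/t)\,(1+w)^C .
\]
We apply Lemma \ref{lem:gen} with $G=x\cdot\psi_n^\varepsilon$. Its error term has mean $o(V)$, since $v\ge V/C_\varepsilon$ on the support of $G$ and $V^{-2}\eta(V)\le CV^{-\epsilon_0}/t$. By Theorem \ref{th:p}, $\Prob(w\le2\varepsilon)$ tends to a limit of order $\varepsilon^{d/b}$. H\"older's inequality then bounds the contribution of the cutoff by
\[
C_kV\varepsilon^{\mu/b-1+(1-1/k)d/b}
\]
for any $k$. The exponent is positive for large $k$, because (\ref{eq:mu}) implies $\mu+d>b$. Consequently
\[
\frac{\dd}{\dd s}\av{x\cdot\psi_n^\varepsilon}=a_nV(s)-\frac{n+\mu/b}{\theta(s)}\av{x\cdot\psi_n^\varepsilon}+o(V)
\]
in the limit $t\to\infty$ followed by $\varepsilon\to0$.

We integrate from $s=\delta t$, where $\av{x\cdot\psi_n^\varepsilon}=O(\delta tV)$, and use $\dot T/T=1/\theta$. Removing the cutoff changes $\av{x\cdot\psi_n^\varepsilon}$ by $O(\varepsilon^{\mu/b}tV)$. Letting $\delta\to0$ last, we obtain, uniformly for $s/t$ bounded away from zero,
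\begin{equation}
\av{x(s)\cdot\psi_n}=a_n\int_0^sV(s')\left(\frac{T(s')}{T(s)}\right)^{n+\mu/b}\dd s'+o(tV).
\end{equation}
Finally, $\dd\av{|x|^2}/\dd s=2V(s)\av{x\cdot w^{1/b}e}$. By the Cauchy-Schwarz inequality and Theorem \ref{th:p}, truncating the expansion of $w^{1/b}e$ at order $k$ changes this average by at most $CtV[(\sum_{n>k}a_n^2)^{1/2}+o(1)]$. We sum using (\ref{eq:an}), let $k\to\infty$, and integrate over $s$. Times $s\le\delta t$ contribute only $O(\delta^2t^2V^2)$, so (\ref{eq:x2}) follows.
\done

When $\gamma t\to0$ we have $\theta(s)\sim T(s)\sim s$, and Theorems \ref{th:p} and \ref{th:x} give the table in section \ref{sec:1}. For example, if $1<\alpha<3$,
\begin{equation}
\av{|x(t)|^2}\sim\frac{2b\,\Gamma[(d+5)/b]}{(d-1)(b+5)\,\Gamma(d/b)}\,\frac{(b^2B)^{5/b}}{B_\perp}\;t^{1+5/b},\qquad b=2+\alpha .
\end{equation}
At $\alpha=2$, where the potential is logarithmically correlated, the growth laws are $t^{1/2}$ and $t^{9/4}$. These happen to be the exponents which were proposed for short-ranged potentials in \cite{Gol91} and rejected in \cite{Ros92}.

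For $\alpha>3$, equation (\ref{eq:x1}) becomes
\begin{equation}
\av{|x(t)|^2}\sim\frac{2d}{5(d-1)}\,\frac{B}{B_\perp\gamma^2}\,\big(5\gamma t+{\rm e}^{-5\gamma t}-1\big).
\end{equation}
For $d=2$ this is the formula of \cite{BWM12}, where $B_\perp$ is called $D_1p_0$. For $d=3$ the numerical factor is $3/5$, in place of the $2/5$ in the arXiv version of that paper. The difference arises because the first spherical harmonic has eigenvalue $l(l+1)=2$, whereas the value $3$ was used there.

\section{Summary}
\label{sec:7}

We have derived the anomalous diffusion of a weakly damped particle in a Gaussian random potential from its equations of motion, in every dimension $d\ge2$ and for every rate of power-law decay of the force correlations. The exponents $2/5$ and $2$ are universal for $\alpha>3$. They acquire logarithmic factors at $\alpha=3$ and vary continuously below it. A second transition at $\alpha=1$ changes the law for the displacement but not the law for the momentum. In every case we have found the prefactors and the non-Maxwellian momentum distribution.

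The results have three limitations. The potential is Gaussian, with a covariance which factorises and has finite range in time. The momentum distribution is obtained uniformly in time, but the displacement is obtained only while $\gamma t$ is bounded, although the bound is arbitrary. We have not treated the second model of \cite{BWM12}, in which the particle collides with a gas of recoiling masses.

\end{document}
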